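\documentclass[12pt]{iopart}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\sv}{{\bf s}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\ch}{\bm{\chi}}
\newcommand{\zh}{\hat{\bf z}}
\newcommand{\Dh}{\hat{\bf D}}
\newcommand{\Ar}{{\mathcal A}}

\begin{document}

\title[Critical velocity and drag of a periodically-dressed BEC]{Critical velocity and drag of a periodically-dressed Bose-Einstein condensate beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dissipation in a Raman-dressed (spin-orbit-coupled) condensate is usually described by the Landau criterion and Fermi's golden rule. We treat an obstacle of arbitrary shape and strength moving along a channel, using the full Gross-Pitaevskii equation in the limit of weak, nearly resonant Raman coupling. A stable drag-free flow is proved to exist below a critical velocity, which is given in closed form, and not to exist above it. On resonance this velocity lies between one half of the Landau velocity and the Landau velocity itself. We also construct steady flows which emit rotons, and obtain their drag. It reduces to the golden rule for weak obstacles, remains finite where that rule diverges, and persists below the Landau velocity. The obstacle enters both results only through one Fourier component of the density hole which it creates.
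\end{abstract}

\pacs{03.75.Kk, 03.75.Mn}

\maketitle

Laser dressing allows the dispersion relation of an atomic superfluid to be designed. Higbie and Stamper-Kurn showed that a spatially periodic Raman coupling between two internal states gives a condensate an anisotropic spectrum with a roton-like minimum \cite{higbie}. Such a periodically-dressed Bose-Einstein condensate (PDBEC), now usually called spin-orbit coupled, has since been produced \cite{lin}. Its roton has been observed \cite{khamehchi,ji}, and its response to moving barriers has been probed \cite{khamehchi,mossman}. The Bogoliubov theory is developed in Refs.\ \cite{martone12,zheng} and reviewed in Ref.\ \cite{review}.

The dissipation of flow in a PDBEC was first calculated by Stamper-Kurn \cite{sk}, who evaluated the golden-rule scattering rate of impurities. He found that scattering begins at the Landau velocity $v_L$ set by the roton, and is weak for weak Raman coupling. Later work extended the linear theory to other directions of motion \cite{yu}, other spin-orbit couplings \cite{he} and the stripe phase \cite{ms}. In all of it the threshold is the Landau velocity by construction. The nonlinear response to moving barriers has been simulated \cite{li,kato,lyu}. For a scalar condensate, Hakim showed how steady flow past a finite barrier ends in a saddle-node bifurcation \cite{hakim}, and critical velocities have also been studied for a model of helium \cite{muller} and for undressed mixtures \cite{larre}. To our knowledge there is no analytic result beyond the Born approximation for the roton threshold of a PDBEC, or for the associated drag.

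In this paper we obtain both, for a channel of cross-section $\Ar$ and weak Raman coupling. Let $n$ be the density, $\mu$ the interaction energy, $\Omega$ the Rabi frequency, $\hbar k$ the Raman momentum transfer and $E_k=\hbar^2k^2/2m$. Let $nf_0^2$ be the density around the obstacle at rest, with the Raman beams off. Define
\begin{equation}
N_k=n\int (f_0^2-1)\,e^{ikx}\,d^3r,\qquad
\beta=\frac{k|N_k|}{n\Ar}\sqrt{\frac{E_k+2\mu}{4\mu}} .
\label{eq:beta}
\end{equation}
On Raman resonance, and to leading order in $\Omega$, the critical velocity is
\begin{equation}
v_c=\frac{v_L}{1+\beta/\sqrt{1+\beta^2}},
\label{eq:main1}
\end{equation}
and the steady roton-emitting flows exert the drag
\begin{equation}
F=\half\hbar k\,\Omega\,|N_k|\sin\theta,\qquad
\frac{v}{v_L}=\cos\theta\left(1+\frac{\beta^2}{\sin^2\theta}\right).
\label{eq:main2}
\end{equation}
Since $\beta$ does not depend on $\Omega$, weak Raman coupling does not make the problem linear. The underlying mechanism, the loss of a forced evanescent wave near a band edge, is known from moving loads on ice sheets \cite{parau} and from nonlinear supratransmission \cite{geniet}. Here it can be followed to forcing of any strength.

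\section{Steady flows of the periodically-dressed condensate}

We use the model of Ref.\ \cite{sk}, with spin-independent interactions, at the mean-field level, and set $\hbar=m=1$. The internal states $B$ and $A$ have $\sigma_z=+1$ and $-1$. The channel is infinite along the Raman direction $x$ and has periodic transverse boundary conditions. Averages over its cross-section are written $\av{\cdot}$, and primes denote $d/dx$.

The obstacle is a smooth, spin-independent potential $V({\bf r})$ of any sign and height, which decays exponentially in $|x|$ together with its derivatives. It moves with velocity $v\geq0$ along $x$, the direction of the roton. The profile $f_0$ is the positive solution of
\begin{equation}
-\half\nabla^2f_0+(V+\mu f_0^2-\mu)f_0=0
\end{equation}
which tends, exponentially fast, to 1. The limit considered throughout is $\Omega\to0$ with $k$, $\mu$, $V$ and the cross-section fixed, and with a detuning $\delta\geq0$ such that $\delta/\Omega^2$ is bounded. We define
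\begin{equation}
\Delta=\frac{\mu\Omega^2}{E_k(E_k+2\mu)},\qquad \kappa=\sqrt{2\Delta},\qquad
w=\frac{kv-\delta}{\Delta}.
\label{eq:scales}
\end{equation}

In the frame of the obstacle the detuning is Doppler shifted by $kv$. A steady state $\sqrt n\,\psi\,e^{-i\lambda t}$ therefore obeys
\begin{equation}
-\half\nabla^2\psi+\left(V+\mu|\psi|^2+\half\bb\cdot\sg\right)\psi=\lambda\psi,\qquad
\bb=\Omega\,\be+w\Delta\,\zh,
\label{eq:gp}
\end{equation}
where $\be=(\cos kx,-\sin kx,0)$. The dressed ground state, at rest in the laboratory, appears as
\begin{equation}
\psi_\infty=e^{i[k\sin^2(\vartheta/2)-v]x}\left(\cos\frac\vartheta2,\ -e^{-ikx}\sin\frac\vartheta2\right),
\end{equation}
where $\vartheta$ is the small root of $\tan\vartheta=\Omega/(E_k\cos\vartheta+\delta)$. This state fixes $\lambda$, and $\lambda=\mu+O(\Omega^2)$ for bounded $w$.

A \emph{superflow} is a solution of Eq.\ \ref{eq:gp} which tends to $\psi_\infty$, up to phases, as $x\to\pm\infty$. A solution is called \emph{stable} if the second variation of the energy,
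\begin{equation}
\fl Q[\xi]=\int\!dx\left\langle\half|\nabla\xi|^2+\xi^\dagger\!\left(V+\mu|\psi|^2-\lambda+\half\bb\cdot\sg\right)\!\xi+2\mu({\rm Re}\,\psi^\dagger\xi)^2\right\rangle ,
\label{eq:Q}
\end{equation}
is nonnegative for all $\xi$ of compact support. For $V=0$ and $\psi=\psi_\infty$ this is the Landau criterion. In that case $Q[e^{-ivx}\xi]$ is an affine function of $v$ and is nonnegative at $v=0$, so the stable velocities form an interval $0\leq v\leq v_L$.

Where $\psi\neq0$ we write $\psi=fz$ with $f=|\psi|$. We introduce the local spin $\sv=z^\dagger\sg z$ and the spin current ${\bf j}={\rm Im}\,\psi^\dagger\sg\nabla\psi$, which has a spin index and a spatial index. Then $\nabla z=i({\bf j}\cdot\sg)z/f^2$. The components of Eq.\ \ref{eq:gp} along $z$ and $i\sg z$ are
\begin{eqnarray}
\nabla^2f=|{\bf j}|^2/f^3+2\left(V+\mu f^2-\lambda+\half\bb\cdot\sv\right)f,\label{eq:f}\\
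\nabla\cdot{\bf j}=f^2\,\bb\times\sv .\label{eq:j}
\end{eqnarray}
Let $\bM=\av{{\bf j}_x}$. The particle current $J=\av{{\bf j}_x\cdot\sv}$ is independent of $x$, and equals $-v$ for a superflow. Multiplying Eq.\ \ref{eq:gp} by $\partial_x\psi^\dagger$, and using $\be'=-k\zh\times\be$ with Eq.\ \ref{eq:j}, we find that
\begin{equation}
\fl \Pi=\left\langle\half|\partial_x\psi|^2-\half|\nabla_\perp\psi|^2+(\lambda-V)f^2-\half\mu f^4-\half f^2\bb\cdot\sv\right\rangle-\half kM_z
\label{eq:Pi}
\end{equation}
satisfies $\Pi'=-\av{f^2\partial_xV}$. The drag on the obstacle is thus
\begin{equation}
F=-n\int f^2\partial_xV\,d^3r=n\Ar\,[\Pi(+\infty)-\Pi(-\infty)],
\label{eq:F}
\end{equation}
which vanishes for a superflow.

For later comparison we record the golden-rule result in this geometry. Near the wavevector $q=k$, the density response of the ideal dressed gas is
\[
R\simeq\frac{2}{E_k}+\frac{(\Omega/E_k)^2}{\delta+\half(q-k)^2-\omega}.
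\]
The Bogoliubov response is $R/(1+\mu R)$. Its pole is the roton, with energy $\delta+\Delta+\half(q-k)^2$ and structure factor $S_\mu=\Omega^2/(E_k+2\mu)^2$. Hence $v_L\simeq(\delta+\Delta)/k$, which is $w=1$. With $V_k=\int Ve^{ikx}d^3r$, the method of Ref.\ \cite{sk} gives no drag for $w<1$, and
\begin{equation}
F_{\rm GR}=\frac{2nk\,|V_k|^2S_\mu}{\Ar\,\kappa\sqrt{w-1}}\qquad (w>1).
\label{eq:GR}
\end{equation}

\section{Scattering by an obstacle of arbitrary strength}

Without Raman coupling, $f_0Z$ is a solution for every constant unit spinor $Z$. We expand about this family, so that $V$ need not be small. Call a solution \emph{slow} if $f-f_0$ is small in $C^2$ and $\nabla z$ is small in $C^1$, uniformly along the channel. By the implicit function theorem, a slow solution can be written uniquely as
\[
z=e^{i\ch\cdot\sg}Z(x),\qquad \av{\ch}=0,
\]
with $\ch$ small. We put $\bS=Z^\dagger\sg Z$ and $Z'=i({\bf a}\cdot\sg)Z$, so that $\bS'=2\bS\times{\bf a}$. The fields $U=(f-f_0,\ch)$ can be eliminated exactly, by a centre-manifold construction of the kind introduced by Kirchg\"assner and Mielke \cite{kirch}.

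\medskip\noindent{\bf Lemma 1.} {\it Let $|\bb|$ and $|\lambda-\mu|$ be small. There is an ordinary differential equation $\zeta'=G(x,\zeta)$ for $\zeta=(Z,\bM)$ which is obeyed by every slow solution. Conversely, each of its orbits with uniformly small $\bM$ gives a solution of Eq.\ \ref{eq:gp}, with $U$ at $x$ a function of $\zeta(x)$. This function and $G$ are $C^4$ in $\zeta$ and in the parameters, uniformly in $x$. Together with these derivatives, they differ from their values for $V=0$ by $O(e^{-\gamma|x|})$, for some $\gamma>0$. Every polynomially bounded solution of the linearization of Eq.\ \ref{eq:gp} about a slow solution is a derivative of this family of solutions.}

\medskip\noindent{\it Proof.} We have ${\bf j}=f^2({\bf a}\,\hat x+\nabla\ch+\ldots)$. The omitted terms are at least quadratic in $({\bf a},\ch,\nabla\ch)$ and do not involve $Z$. The relation $\av{{\bf j}_x}=\bM$ therefore determines ${\bf a}$:
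\begin{equation}
{\bf a}=\left(\bM-\av{f_0^2\partial_x\ch}\right)/\av{f_0^2}+\mbox{higher orders}.
\label{eq:a}
\end{equation}
For a given path $\zeta(x)$, regard Eq.\ \ref{eq:f} and the zero-mean part of Eq.\ \ref{eq:j} as equations for $U$. Their linear part at $U=\bM=\bb=0$, $\lambda=\mu$ is diagonal. On $f-f_0$ it is
\[
2\left(-\half\nabla^2+V+\mu f_0^2-\mu\right)+4\mu f_0^2\ \geq\ 4\mu\min f_0^2 ,
\]
because the operator in brackets has the positive zero mode $f_0$. On $\ch$ it has the quadratic form
\[
\int dx\,\av{f_0^2|\nabla\ch+{\bf a}\hat x|^2}\ \geq\ \min f_0^2\int dx\,\av{|\nabla\ch|^2},
\]
where we used $\av{\partial_x\ch}=0$. This form is coercive by the Poincar\'e inequality on the cross-section.

Coercivity survives conjugation with a slowly growing exponential. Both inverses therefore decay as $e^{-\gamma_0|x-x'|}$, for some $\gamma_0$ which we take below the decay rates of $V$ and $f_0-1$. Fix $x_0$, and measure functions by their norm on a unit slice around $x$, multiplied by $e^{-\gamma|x-x_0|}$ and maximized over $x$. Apply Schauder estimates to $f-f_0$ and to $\ch+\int{\bf a}\,dx$. They show, for $0\leq\gamma<\gamma_0$, that the inverses take bounded functions and divergences of $C^{1/2}$ fields to $C^{1,1/2}$.

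Let $|\bb|,|\lambda-\mu|\leq r$. Truncate $\bM$ smoothly and radially at $|\bM|\sim r$, and $Z$ at $|Z|\sim2$. Consider paths with $|\zeta'|=O(r)$, measured locally in $C^1$. For small $r$, the contraction theorem gives a unique small $U[\zeta]=O(r)$. Its Lipschitz constant in the weighted norms is $O(1)$ with respect to $\bM$. It is $O(r)$ with respect to $Z$, since $Z$ appears only in terms containing $\bb$.

It remains to solve
\begin{equation}
Z'=i({\bf a}\cdot\sg)Z,\qquad \bM'=\av{f^2\bb\times\sv},
\label{eq:slow}
\end{equation}
with $\zeta(x_0)$ given. In the norm $\|Z\|+r^{-1/2}\|\bM\|$, the integral form of these equations has Lipschitz constant $O(\sqrt r/\gamma)$. It thus has a unique solution, whose derivative at $x_0$ defines $G(x_0,\zeta(x_0))$. By uniqueness, the same path solves the problem based at any other point, so it obeys $\zeta'=G$. The truncation has no effect on slow solutions.

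Choose $\gamma\ll\gamma_0$, and then $r$ small and fixed. A contraction of this kind on a scale of exponentially weighted spaces has a fixed point which is $C^l$ in its data, with values in a space of weight slightly above $l\gamma$ \cite{vvg}. This gives the smoothness. The coefficients of the problems with and without $V$ differ by $O(e^{-\gamma_0|x|})$, which is $O(e^{-\gamma|x_0|})$ in the norm based at $x_0$. The fixed points then differ by the same amount. The same comparison applies to the differentiated equations, with larger weights. Finally, a polynomially bounded solution of the linearized equation solves the linearized fixed-point problem, whose solution is unique. \hfill QED

\medskip
We now expand $G$ for $\bM=O(\Omega)$ and bounded $w$. By Lemma 1, the remainders below may be differentiated with respect to $\bS$ and $\bM/\Omega$. Write $\epsilon=\Omega+e^{-\gamma|x|}$. To first order the sources of $\ch$ are localized at the obstacle, so $\ch=O(\Omega\epsilon)$. Away from the obstacle, Eq.\ \ref{eq:f} becomes $(4\mu-\partial_x^2)(f-1)=-\Omega\,\be\cdot\bS$ at this order. Hence
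\begin{equation}
f-f_0=-\frac{\Omega\,\be\cdot\bS}{k^2+4\mu}+O(\Omega\epsilon),
\end{equation}
and Eqs.\ \ref{eq:a} and \ref{eq:slow} give
\begin{eqnarray}
\bS'=2\bS\times\bM+O(\Omega\epsilon),\\
\bM'=\Omega\av{f_0^2}\,\be\times\bS+w\Delta\,\zh\times\bS-\frac{2\Omega^2(\be\cdot\bS)}{k^2+4\mu}\,\be\times\bS+O(\Omega^2\epsilon).
\end{eqnarray}

The first term of $\bM'$ is removed by a change of variables. The vector ${\bf E}=\zh\times\be/k$ satisfies ${\bf E}'=\be$. On each half-line let ${\bf P}'=\av{f_0^2}\be$, with ${\bf P}-{\bf E}\to0$ at infinity, and put
\[
\bM=\half\kappa\bL+\Omega\,{\bf P}\times\bS .
\]
The two branches of ${\bf P}$ do not meet at $x=0$. Their mismatch is
\begin{equation}
{\bf P}(0^-)-{\bf P}(0^+)={\bf D}=\int(\av{f_0^2}-1)\,\be\,dx .
\end{equation}
This vector is perpendicular to $\zh$ and has length $|N_k|/n\Ar$. Thus $\Omega|{\bf D}|/\kappa$ is the number $\beta$ of Eq.\ \ref{eq:beta}. We denote the direction of ${\bf D}$ by $\Dh$. For $x\neq0$,
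\begin{eqnarray}
\fl \bS'=\kappa\,\bS\times\bL+2\Omega\,\bS\times({\bf E}\times\bS)+O(\Omega\epsilon),\nonumber\\
\fl \half\kappa\bL'=w\Delta\,\zh\times\bS+2\Omega^2\left[({\bf E}\cdot\bS){\bf E}-\frac{(\be\cdot\bS)\be}{k^2+4\mu}\right]\times\bS-\kappa\Omega\,{\bf E}\times(\bS\times\bL)+O(\Omega^2\epsilon).\nonumber
\end{eqnarray}
Terms linear in ${\bf E}$ have zero mean over a Raman period. The mean of $(\be\cdot\bS)\be$, and of $k^2({\bf E}\cdot\bS){\bf E}$, is $\half(\bS-S_z\zh)$. The term with square brackets therefore has mean $-\Delta S_z\,\zh\times\bS$.

The oscillating parts are removed by subtracting their $x$-integrals from $\bS$ and $\bL$, a change of order $\Omega$. In the coordinate $X=\kappa x$ we obtain
\begin{eqnarray}
\bS_X=\bS\times\bL,\qquad \bL_X=(w-S_z)\,\zh\times\bS,\label{eq:LL}\\
\bL(0^+)-\bL(0^-)=2\beta\,\Dh\times\bS(0),\label{eq:jump}
\end{eqnarray}
with $\bS$ continuous. These are the stationary Landau-Lifshitz equations of an easy-axis ferromagnet \cite{kik}, with a transverse field acting at one point. The anisotropy is the dressing-induced immiscibility of Ref.\ \cite{lin}. A Landau-Lifshitz description is also known for undressed mixtures \cite{congy}.

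The remainder in Eq.\ \ref{eq:LL} is $O(\Omega+e^{-\gamma|X|/\kappa})$, so its integral over any unit interval is $O(\Omega)$. By Gronwall's inequality, exact orbits and their linearizations converge to those of Eq.\ \ref{eq:LL} on bounded intervals of $X$. By Perron's integral equation, compact parts of the stable and unstable manifolds of a hyperbolic equilibrium converge in $C^1$.

Three further facts follow by substitution. First, $J=\half\kappa\,\bL\cdot\bS+O(\Omega^2)$. The exact level set $J=-v$, on which we work from now on, thus tends to the set $\bL\cdot\bS=0$. Second, $\psi_\infty$ lies within $O(\Omega)$ of the equilibrium ${\mathcal N}=(\bS,\bL)=(\zh,0)$. Third, the terms $\mp\half\Omega\,\be\cdot\bS$ cancel in Eq.\ \ref{eq:Pi}, leaving
\begin{equation}
\Pi=\frac{\lambda^2}{2\mu}-\frac{k\kappa}{4}L_z+O(\Omega^2)\qquad(|X|\geq1).
\label{eq:PiL}
\end{equation}

Let $\theta$ and $\phi$ be the polar angles of $\bS$, and let $u=\cos\theta$. On $\bL\cdot\bS=0$, Eq.\ \ref{eq:LL} conserves $L_z=-\phi_X\sin^2\theta$ and gives
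\begin{equation}
\theta_{XX}=\sin\theta\left[u-w+\frac{L_z^2\,u}{(1-u^2)^2}\right].
\label{eq:theta}
\end{equation}
For $w<1$ the point ${\mathcal N}$ is hyperbolic, with exponents $\pm\sqrt{1-w}$. The orbits tending to it lie on meridians and obey
\begin{equation}
|\theta_X|=W_\theta,\qquad W_\theta\equiv\frac{dW}{d\theta}=\sqrt{(1-u)(1+u-2w)} .
\label{eq:sep}
\end{equation}
This defines a function $W(\bS)$ which is smooth at $\zh$. For $0<w<1$ these orbits are solitons, which turn back at $u=2w-1$.

\section{Stability formalism}

To exclude \emph{all} stable superflows above $v_c$, we must first show that they are covered by Lemma 1.

\medskip\noindent{\bf Lemma 2.} {\it For bounded $w$ and small $\Omega$, every stable superflow is slow.}

\medskip\noindent{\it Proof.} The density $\rho=|\psi|^2$ obeys $\nabla^2\rho\geq4(V+\mu\rho-\lambda-\half|\bb|)\rho$. The maximum principle and elliptic estimates then bound $\psi$ and its derivatives, uniformly in $\Omega$. Take any sequence of stable superflows with $\Omega\to0$, translated along $x$ by arbitrary amounts. A subsequence converges locally in $C^2$ to a bounded stable solution $\psi_*=fz$ with $\bb=0$ and $\lambda=\mu$. In this limit $V$ and $f_0$ are replaced by translates, or by 0 and 1. It suffices to show that $\psi_*$ is $f_0$ times a constant unit spinor.

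We use the test fields which Leung introduced for harmonic maps \cite{leung}. Regard $z$ as a real four-vector, let $c_1,\ldots,c_4$ be an orthonormal basis, and let $\eta(x)$ be a cutoff. The fields $\xi_i=\eta f(c_i-z_iz)$ are Lipschitz and orthogonal to $\psi_*$. They satisfy
\[
\sum_i|\xi_i|^2=3\eta^2f^2,\qquad
\sum_i|\nabla\xi_i|^2=3|\nabla(\eta\psi_*)|^2-\eta^2f^2|\nabla z|^2 .
\]
Using Eq.\ \ref{eq:gp} multiplied by $\eta^2\psi_*$, we find
\[
0\leq2\sum_iQ[\xi_i]=\int dx\,\av{f^2\,(3\eta'^2-\eta^2|\nabla z|^2)} .
\]
In a channel we can let $\eta\to1$ with $\int\eta'^2dx\to0$. Hence $\nabla z=0$ wherever $f\neq0$. All four components of $\psi_*$ solve one linear Schr\"odinger equation, so unique continuation gives $\psi_*=gz_0$, with $g$ real and $z_0$ constant.

Let $H_g=-\half\nabla^2+V+\mu g^2-\mu$. Test fields orthogonal to $z_0$ show that $H_g\geq0$, and we already know that $H_{f_0}\geq0$. Following the uniqueness argument of Ref.\ \cite{bo}, add the expectation of $H_g$ in $\eta f_0$ to that of $H_{f_0}$ in $\eta g$. This gives
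\[
\mu\int dx\,\eta^2\av{(g^2-f_0^2)^2}\leq\half\int dx\,\eta'^2\av{g^2+f_0^2}\to0 .
\]
Thus $g=\pm f_0$. \hfill QED

\medskip
Next we show that an instability of the magnet is an instability of the condensate.

\medskip\noindent{\bf Lemma 3.} {\it Let a sequence of slow solutions converge, on a bounded interval of $X$ away from the obstacle, to an orbit of Eq.\ \ref{eq:LL}. Suppose that the linearization about this orbit has a nonzero solution $(\bS_1,\bL_1)$, tangent to $\bL\cdot\bS=0$, such that $\bS_1$ vanishes at two interior points $X_1<X_2$. Then the solutions are unstable for small $\Omega$.}

\medskip\noindent{\it Proof.} Let ${\bf l}=\bL_1(X_1)\neq0$. Varying the data at $X_1$ at fixed $J$ gives exact solutions of the linearization of Eq.\ \ref{eq:gp}. Let $\xi$ be obtained by varying $\bL$ along ${\bf l}+o(1)$ at fixed $Z$. Let $\tilde\xi$ be obtained by varying $Z$ along $i({\bf l}\cdot\sg)Z$. Their Wronskian is independent of $x$. At $X_1$, both $\xi$ and $\partial_x\tilde\xi$ are $O(\Omega)$, and the variation of ${\bf a}$ in $\xi$ is $\half\kappa{\bf l}+o(\kappa)$. Therefore
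\[
\varpi={\rm Re}\av{\xi^\dagger\partial_x\tilde\xi-\partial_x\xi^\dagger\tilde\xi}=-\half\kappa|{\bf l}|^2+o(\kappa).
\]
The Wronskian of $i\psi$ with either field is the variation of $J$, and so vanishes. For real functions $h$, $\tilde h$ and $\alpha$ of $x$ with compact support, integration by parts gives the exact identity
\[
Q[h\xi+\tilde h\tilde\xi+i\alpha\psi]=\half\int dx\,\av{|h'\xi+\tilde h'\tilde\xi+i\alpha'\psi|^2}+\varpi\int dx\,h'\tilde h .
\]
Choose $\alpha'$ to cancel the component along $i\psi$. The accumulated phase $\alpha$ can be returned to zero far away, at arbitrarily small cost. For fixed functions $h(X)$ and $\tilde h(X)$, we then have
\[
\frac Q\kappa\to\frac18\int|h_X\bS_1+\tilde h_X\tilde\bS_1|^2dX-\half|{\bf l}|^2\int h_X\tilde h\,dX ,
\]
where $\tilde\bS_1$ is the variation of $\bS$ in $\tilde\xi$. Let $h=1$ on $[X_1,X_2]$, falling linearly to zero over a distance $\ell$ on each side. Let $\tilde h$ be $t$ times a fixed bump which equals 1 near $X_1$ and 0 near $X_2$. The limit is then $-\half|{\bf l}|^2t+O(t^2+\ell)$. This is negative for $\ell=t^2$ and small $t>0$. \hfill QED

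\medskip
Last, we need a way to prove stability. Call a slow superflow \emph{nondegenerate} if the exact equation for $(\bS,\bL)$, linearized at fixed $J$, has no nonzero bounded solution.

\medskip\noindent{\bf Lemma 4.} {\it Consider a path of slow superflows along which $V$, the parameters, $f$, $\sv$ and ${\bf j}$ vary continuously, uniformly in ${\bf r}$. Suppose that each flow and its limit $\psi_\infty$ are nondegenerate. If one flow on the path is stable, then all are.}

\medskip\noindent{\it Proof.} Let $J_1(x)$ be the change of the current to first order in $\xi$. For real $\alpha(x)$,
\[
Q[\xi+i\alpha\psi]=Q[\xi]+\int dx\left(\alpha'J_1+\half\av{f^2}\alpha'^2\right).
\]
The infimum over $\alpha$ is $\hat Q=Q-\int dx\,J_1^2/2\av{f^2}$, so stability is equivalent to $\hat Q\geq0$. Since $\hat Q$ is unchanged by adding $i\alpha\psi$, we may impose $\av{{\rm Im}\,\psi^\dagger\xi}=0$. Then $J_1=2\av{{\rm Im}\,\xi^\dagger\partial_x\psi}$ contains no derivative of $\xi$. Thus $\hat Q$ is an elliptic form, and the bottom of its spectrum varies continuously along the path.

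Suppose that the bottom is zero. Either zero is an eigenvalue, or it lies in the essential spectrum, which is that of $\psi_\infty$ and consists of Fourier modes. In both cases there is a bounded zero mode $\xi$, of the flow or of $\psi_\infty$. Add $i\alpha\psi$ with $\alpha'=-J_1/\av{f^2}$. The result solves the linearized equation at fixed $J$ and grows at most linearly, while its variations of $\bS$ and $\bL$ are bounded. By Lemma 1 and nondegeneracy it is a multiple of $i\psi$, so $\xi=0$. The bottom of the spectrum therefore never vanishes, and cannot change sign. \hfill QED

\section{Critical velocity and dissipation}

We can now determine when drag-free flow is possible. Let
\begin{equation}
w_c=1+\beta^2-\beta\sqrt{1+\beta^2}=\frac{1}{1+\beta/\sqrt{1+\beta^2}},
\end{equation}
so that $\half<w_c\leq1$.

\medskip\noindent{\bf Theorem 1.} {\it For each $\varepsilon>0$ and all sufficiently small $\Omega$:

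(i) a stable superflow exists for $0\leq kv\leq\delta+(w_c-\varepsilon)\Delta$;

(ii) no stable superflow exists for any $kv\geq\delta+(w_c+\varepsilon)\Delta$.}

\medskip
Thus $v_c=(\delta+w_c\Delta)/k+o(\Omega^2)$. The case $V=0$ confirms the value of $v_L$ found above, and $\delta=0$ gives Eq.\ \ref{eq:main1}.

\medskip\noindent{\it Proof of (i).} We join the unstable manifold of ${\mathcal N}$ on the left to its stable manifold on the right. By Eq.\ \ref{eq:sep}, these are $\bS_X=\nabla_\bS W$ and $\bS_X=-\nabla_\bS W$, where $\nabla_\bS$ is the gradient on the sphere. Equation \ref{eq:jump} says that $\bS_X$ jumps by $2\beta\nabla_\bS(\Dh\cdot\bS)$. Measuring $\phi$ from $-\Dh$, we see that $\bS(0)$ must be a critical point of
\[
W-\beta\sin\theta\cos\phi .
\]
The manifolds meet transversally if this critical point is nondegenerate. For $\phi=0$ the condition is $W_\theta=\beta u$, whose square is
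\begin{equation}
p(u)\equiv(1+\beta^2)u^2-2wu+2w-1=0 .
\label{eq:quad}
\end{equation}
The discriminant is proportional to $w^2-(1+\beta^2)(2w-1)$. It is positive for $w<w_c$ and negative for $w_c<w\leq1$.

Let $w<w_c$ and $\beta>0$, and take the larger root $u_+$. We have $u_+<1$, since $p(1)=\beta^2$ and the vertex lies at $w/(1+\beta^2)<1$. We have $u_+>0$, since either the vertex is positive or $p(0)<0$. The root is simple, and the second derivative in $\phi$ is $\beta\sin\theta>0$, so the critical point is nondegenerate. As $\beta\to0$ it moves continuously to $\zh$, which is a nondegenerate minimum of $W$.

Transversal intersections persist under $C^1$-small perturbations. For small $\Omega$ we therefore obtain an exact orbit which tends exponentially to that of $\psi_\infty$ at both ends. By Lemma 1 it is a superflow. It is nondegenerate by transversality, and $\psi_\infty$ is nondegenerate by hyperbolicity. The construction is uniform on compact sets of parameters.

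Now lower $v$ to zero, and then replace $V$ by $tV$ and lower $t$ from 1 to 0. The inequality $w<w_c$ holds along this whole path, because $w\leq0$ at $v=0$. The path ends at the ground state, which is stable. Lemma 4 completes the proof.

\medskip\noindent{\it Proof of (ii).} Suppose that there are stable superflows with $\Omega\to0$ and $w\geq w_c+\varepsilon$. Moving test functions to infinity shows that $\psi_\infty$ is stable. For any fixed $w>1$, however, the linearization about ${\mathcal N}$ is $\bS_{1,XX}=-(w-1)\bS_1$. Lemma 3 then shows that $\psi_\infty$ is unstable at that velocity, and hence at all higher ones. Along a subsequence, $w$ thus tends to a limit in $(w_c,1]$, which we again call $w$. In particular $\beta>0$. By Lemma 2 the flows are slow.

We claim that, along a subsequence, the value of $(\bS,\bL)$ at $0^+$ tends either to ${\mathcal N}$ or to a point on a soliton. If it does not tend to ${\mathcal N}$, we may suppose that it stays outside a small ball about ${\mathcal N}$. Let $X_\Omega>0$ be the last point at which the orbit enters this ball. The orbits shifted by $X_\Omega$ converge to a nonconstant orbit of Eq.\ \ref{eq:LL} which stays in the ball for $X\geq0$. This orbit has $L_z=0$, by Eq.\ \ref{eq:PiL} and the conservation of $\Pi$ beyond the obstacle. It therefore moves on a great circle through the poles.

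If $w=1$, Eq.\ \ref{eq:theta} describes motion in the potential well $\half(1-\cos\theta)^2$, and the orbit is periodic. Its derivative solves the linearized equation, and $\theta_X$ has repeated zeros. By Lemma 3 this contradicts stability.

If $w<1$, the orbit lies on the stable manifold and is part of a soliton. Should $X_\Omega\to\infty$, the flows would approximate the entire soliton away from the obstacle. Its derivative $\theta_X$ is a zero mode of the linearization of Eq.\ \ref{eq:theta}, and has one node. By Sturm's theorem there is a negative eigenvalue, and hence a solution with two zeros. This again contradicts stability. So $X_\Omega$ is bounded, which proves the claim. The same argument applies at $0^-$.

The two limits must satisfy Eq.\ \ref{eq:jump}. If $\bS(0)=\zh$, both have $\bL=0$, which is impossible since $\beta\Dh\times\zh\neq0$. Otherwise both lie on solitons, so $u\geq2w-1>0$, and $\bS_X$ jumps by $0$ or $\pm2W_\theta$ along the meridian. The required jump $2\beta\nabla_\bS(\Dh\cdot\bS)$ lies along the meridian only if $\sin\phi=0$, and then has length $2\beta u>0$. Hence $W_\theta=\beta u$. But Eq.\ \ref{eq:quad} has no real root for $w_c<w\leq1$. \hfill QED

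\medskip
We turn to flows which dissipate. A \emph{roton train} is a solution with $V=0$ whose density, and whose spin in the frame rotating with $\be$, are periodic and not both constant. It is the nonlinear continuation of a roton plane wave.

\medskip\noindent{\bf Theorem 2.} {\it Let $N_k\neq0$ and fix $w>0$. Let $\theta$ be the unique root in $(0,\pi/2)$ of
\begin{equation}
w=\cos\theta\left(1+\beta^2/\sin^2\theta\right).
\label{eq:wtheta}
\end{equation}
For small $\Omega$, Eq.\ \ref{eq:gp} has a solution with $J=-v$ which tends to a roton train on each side. To leading order, a fraction $\sin^2(\theta/2)$ of the atoms in each train is in state $A$ and moves away from the obstacle with speed $\kappa\beta/\sin\theta$. The drag is}
\begin{equation}
F=\half k\,\Omega\,|N_k|\,[\sin\theta+O(\Omega)] .
\label{eq:drag}
\end{equation}

\medskip\noindent{\it Proof.} Equation \ref{eq:theta} has solutions with constant $\theta$ and $\phi_X=\pm q(\theta)$, where $q=\sqrt{w/u-1}$ and $0<u<\min(1,w)$. They have $\bL=\pm q\sin\theta\,\hat{\bm\theta}$, and fill two cylinders with coordinates $(\theta,\phi)$.

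These cylinders persist in the exact equation for $V=0$. That equation is invariant under a translation combined with a spin rotation, so it is autonomous in the frame rotating with $\be$. In this frame the azimuth advances at the rate $k+O(\Omega)$. At fixed $J$ and $\Pi$, its return map acts on $(\theta,\theta_X)$. By Eq.\ \ref{eq:PiL}, fixing $\Pi$ fixes $L_z$ up to $O(\Omega)$. The return map is therefore the identity plus $2\pi\kappa/k$ times the vector field of Eq.\ \ref{eq:theta}, up to $O(\Omega^2)$ in $C^1$. The bracket in Eq.\ \ref{eq:theta} has a positive derivative with respect to $u$, so its zero is nondegenerate. The implicit function theorem gives periodic orbits depending smoothly on $\Pi$. They fill surfaces which are within $O(\Omega)$ of compact parts of the cylinders, in $C^1$.

The obstacle changes $(\bS',\bL')$ by $O(\Omega e^{-\gamma|x|})$, and the Lipschitz constant of the equation is $O(\Omega)\ll\gamma$. Integration from infinity is thus a contraction on deviations which decay as $e^{-\gamma|x|/2}$. For each train it gives an exact half-orbit tending to that train, and it displaces the surfaces at $0^\pm$ by $O(\Omega)$ in $C^1$.

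It remains to match $\phi_X=+q$ on the right to $\phi_X=-q$ on the left. Continuity equates the values of $(\theta,\phi)$ on the two sides. If $\tau$ is the azimuth of $\Dh$ relative to $\bS(0)$, the two components of Eq.\ \ref{eq:jump} are
\[
q(\theta)\sin\theta=\beta\sin\tau,\qquad \beta\cos\theta\cos\tau=0 .
\]
They are solved by $\tau=\pi/2$ and $q\sin\theta=\beta$, which is Eq.\ \ref{eq:wtheta}. The right-hand side of that equation decreases from $\infty$ to 0, so the root is unique. The Jacobian does not vanish, since $\cos\theta>0$ and $d(q\sin\theta)/d\theta>0$. The solution therefore persists, with an error $O(\Omega)$. Finally, $L_z=\mp\beta\sin\theta$ on the right and left, and Eqs.\ \ref{eq:F} and \ref{eq:PiL} give Eq.\ \ref{eq:drag}. \hfill QED

\medskip
This drag law contains the golden rule. For $w>1$ and $\beta\to0$, Eq.\ \ref{eq:wtheta} gives $\theta\simeq\beta/\sqrt{w-1}$. For a weak obstacle $N_k\simeq-2nV_k/(E_k+2\mu)$, and Eq.\ \ref{eq:drag} then becomes exactly Eq.\ \ref{eq:GR}. Elsewhere the two differ qualitatively. At the Landau velocity, where $F_{\rm GR}$ diverges, a weak obstacle has $\theta\simeq2^{1/4}\beta^{1/2}$, so that $F\propto|V_k|^{3/2}$. For $0<w<1$, where the golden rule gives no drag, it has $F\simeq\half k\Omega|N_k|\sqrt{1-w^2}$, which is of first order in both $\Omega$ and $V$. For $0<w<w_c$ the dissipative flow coexists with the stable superflow.

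The lowering of the critical velocity is sizable for a moderate obstacle. Take $\mu=E_k$, as in Ref.\ \cite{sk}, and the planar barrier for which $f_0^2=1-\half\,{\rm sech}^2kx$. Its potential at the centre is $3E_k/2$. Then $\beta=\sqrt3\,\pi/[4\sinh(\pi/2)]\simeq0.59$, and on resonance $v_c\simeq0.66\,v_L$. Any smooth positive profile with exponential tails is produced by some $V$, so $\beta$ takes all values and the bound $w_c>\half$ is sharp. The approach to threshold could be observed by state-selective imaging. The superflow binds a cloud of $A$ atoms with decay length $1/(\kappa\sqrt{1-w})$, and their fraction $(1-u_+)/2$ at the obstacle rises to $\beta/(2\sqrt{1+\beta^2})$ at $v_c$.

The scope of these results should be kept in mind. They are asymptotic in $\Omega$, and require a channel and an obstacle which are small compared with the spin length $1/\kappa$. They do not cover a single impurity in an unbounded gas, or a finite impurity mass. We have not determined the time-dependent flow above $v_c$. Nor do we claim that the flows of Theorem 2 are dynamically stable; the rotons attract one another, and a modulational instability of the emitted trains is to be expected.

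In conclusion, steady flow of a weakly dressed condensate past an obstacle of any strength in a channel was reduced to an easy-axis magnet driven at one point. The drive is fixed by the Fourier component of the obstacle's density hole at the Raman wavevector. Stable superflow ends when the Doppler shift, less the detuning, reaches an explicit fraction of the interaction-induced roton gap, between one half and one. The steady roton drag follows a nonlinear law which reduces to the golden rule for weak obstacles and saturates at $\half\hbar k\Omega|N_k|$.

\end{document}
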